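# An Elementary Derivation of the Error Exponent for Gauss-Markov Random Fields with Nearest-Neighbor Dependency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neyman-Pearson error exponent for testing a Gauss-Markov random field on a random nearest-neighbor graph against independence was found by Anandkumar, Tong and Swami. A short, self-contained proof of their formula is given. The log-likelihood ratio is obtained from the chain rule, and its mean from the distribution of a single nearest-neighbor displacement. One further estimate, that deleting a node changes at most twelve terms of the log-likelihood ratio, yields almost-sure convergence for both uniform and Poisson placement. No limit theorem from stochastic geometry is used. The correlation function need not be monotone or vanish at infinity.

## I. Introduction

Sensors that lie close together tend to record similar values, and a detector can use this dependence as evidence that a signal is present. A Gauss-Markov random field (GMRF) describes the dependence by a graph on the sensors. In the model of Anandkumar, Tong and Swami [1], the sensors are scattered at random in the plane and each is linked to the one closest to it. The task is to distinguish this field from white noise.

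Fix the false-alarm level and the node density, and let the region grow. If $P_M(n)$ is the smallest miss probability attainable with $n$ nodes (on average, for Poisson placement), the error exponent is

$$D:=-\lim_{n\to\infty}\frac1n\log P_M(n). \tag{1}$$

The main result of [1], its Theorem 4, is a closed form for $D$. In this paper we prove that result by elementary means.

### A. Related Work and Contributions

The proof in [1] first computes the inverse and the determinant of the covariance matrix. It then applies a law of large numbers for stabilizing functionals of marked point sets, due to Penrose and Yukich [2], [3], after truncating the Gaussian observations. The resulting limit is an expectation over an infinite Poisson process, which is evaluated by the method of Wade [4]. A theorem of Chen [5] identifies the limit with $D$.

The extension to other acyclic Markov random fields in [6] also rests on a law of large numbers for graph functionals. Other such laws are available [7], [8], but they too require stabilization and a coupling of the finite sample with an infinite Poisson process. We know of no derivation of $D$ that avoids this theory.

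We show that the theory is not needed, and replace the steps above as follows.

1. Sorting the nodes by nearest-neighbor distance makes the field a scalar autoregression. This replaces the matrix computations.
2. The displacement from a node to its nearest neighbor has an explicit density for every $n$, and its pointwise limit gives the mean. This replaces stabilization, the coupling and the infinite process.
3. A fourth-moment bound on the effect of deleting one node gives almost-sure convergence without truncation. The same bound reduces Poisson placement to uniform placement.

The individual techniques have precedents. Factoring a density along a tree is classical [9], and is mentioned as an option in [1]. The properties of the nearest-neighbor graph that we use are known [10]. The correction for mutual neighbors is taken from [4] and [1]; see [11] for earlier work on such pairs. Devroye [12] computed expected edge counts of proximity graphs directly from finite samples. Bounding martingale differences by the cost of adding one point is the device of [3] and [8], and Trinh [13] uses it under a moment condition alone. The martingale inequality we need is a special case of Burkholder's [14], and Lemma 3 is the usual argument for Stein's lemma, contained in [5]. All of these steps are proved below. Our contribution is the resulting short proof; the formula belongs to [1].

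### B. Notation and Organization

We write $|z|$ for the Euclidean norm, $C(x,r)$ for the disc with center $x$ and radius $r$, and $\varphi_s$ for the $\mathcal N(0,s)$ density. The symbols $\mathbb P_j$ and $\mathbb E_j$ refer to hypothesis $\mathcal H_j$. Expectations without a subscript, and the norm $\|W\|_4:=(\mathbb EW^4)^{1/4}$, are taken under $\mathcal H_0$.

Section II describes the field, and Section III the testing problem and its log-likelihood ratio. Section IV relates the exponent to this ratio and specifies the node placement. Section V derives the closed form, and Section VI concludes. The proofs of Lemmas 2, 4 and 5 are in the Appendix.

## II. Gauss-Markov Random Field

**Definition 1 (GMRF).** A nondegenerate Gaussian vector $(Y_i)_{i\in\mathcal V}$ is a GMRF on a graph $(\mathcal V,\mathcal E)$ if, for disjoint $\mathcal A,\mathcal B,\mathcal C\subset\mathcal V$, the vectors $\mathbf Y_{\mathcal A}$ and $\mathbf Y_{\mathcal B}$ are independent given $\mathbf Y_{\mathcal C}$ whenever every path from $\mathcal A$ to $\mathcal B$ meets $\mathcal C$.

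This is the global Markov property, and $\mathcal C$ may be empty. For nondegenerate Gaussian vectors it is equivalent to the pairwise property, that non-adjacent variables are independent given all the others [15, Ch. 2].

## III. Hypothesis-Testing Problem

### A. Nearest-Neighbor Graph

Let the nodes $\mathcal V=\{1,\dots,m\}$ lie at points $X_1,\dots,X_m\in\mathbb R^2$ whose distances $R_{ij}:=|X_i-X_j|$ are distinct. This holds almost surely for the placements considered below. Let $\mathrm{nn}(i)$ be the node closest to $i$, and put $R_i:=R_{i,\mathrm{nn}(i)}$. The nearest-neighbor graph (NNG) has the undirected edge set

$$\mathcal E:=\bigl\{\{i,\mathrm{nn}(i)\}: i\in\mathcal V\bigr\},$$

with $\mathcal E:=\emptyset$ when $m\le1$.

**Lemma 1 (Properties of the NNG).**

(a) A node is the nearest neighbor of at most five nodes.

(b) If the nodes are numbered so that $R_1\le\dots\le R_m$, then each node $i$ is adjacent to at most one node $j<i$.

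*Proof:* (a) If $\mathrm{nn}(i)=\mathrm{nn}(j)=k$ with $i\ne j$, then $R_{ij}$ is strictly the longest side of the triangle $ijk$. The angle at $k$ therefore exceeds $60^\circ$, and six such directions cannot fit around $k$.

(b) Let $j<i$ be adjacent to $i$. If $j\neq\mathrm{nn}(i)$, then $i=\mathrm{nn}(j)$ and $R_i<R_{ij}=R_j$, contrary to the numbering. Hence $j=\mathrm{nn}(i)$. ∎

### B. The Two Hypotheses

The detector sees the locations and one observation $Y_i$ per node. The locations have the same law under both hypotheses. Given the locations:

- under $\mathcal H_0$, the $Y_i$ are i.i.d. $\mathcal N(0,\sigma_0^2)$;
- under $\mathcal H_1$, they form a zero-mean GMRF on the NNG, with variance $\sigma_1^2$ at each node and correlation coefficient $g(R_{ij})$ on each edge $\{i,j\}$.

Here $\sigma_0,\sigma_1>0$, and we put $K:=\sigma_1^2/\sigma_0^2$. Our only assumption on the correlation function is that

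$$g \text{ is Borel measurable and } |g|\le M<1. \tag{2}$$

In [1], $g$ is non-increasing with $g(0)=M<1$ and $g(\infty)=0$, which implies (2).

### C. Expression for Log-Likelihood Ratio

Define a node term and an edge term by

$$u(y):=\log\frac{\varphi_{\sigma_0^2}(y)}{\varphi_{\sigma_1^2}(y)}=\frac12\log K+\frac{y^2}{2}\Bigl(\frac1{\sigma_1^2}-\frac1{\sigma_0^2}\Bigr),$$

$$v(\rho,y,y'):=\log\frac{\varphi_{\sigma_1^2}(y)}{\varphi_{\sigma_1^2(1-\rho^2)}(y-\rho y')}=\frac12\log(1-\rho^2)+\frac{\rho^2(y^2+y'^2)-2\rho yy'}{2\sigma_1^2(1-\rho^2)}.$$

The last expression shows that $v$ is symmetric in $y$ and $y'$.

**Lemma 2 (Log-Likelihood Ratio).** The log-likelihood ratio (LLR) of $\mathcal H_0$ to $\mathcal H_1$ is

$$L=\sum_{i\in\mathcal V}u(Y_i)+\sum_{\{i,j\}\in\mathcal E}v\bigl(g(R_{ij}),Y_i,Y_j\bigr). \tag{3}$$

*Proof:* See Appendix A. ∎

For independent $Y,Y'\sim\mathcal N(0,\sigma_0^2)$, the two terms have means

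$$\mathbb E\,u(Y)=\frac12\Bigl(\log K+\frac1K-1\Bigr),\qquad \mathbb E\,v(\rho,Y,Y')=\frac12f(\rho), \tag{4}$$

where

$$f(\rho):=\log(1-\rho^2)+\frac{2\rho^2}{K(1-\rho^2)}. \tag{5}$$

## IV. Neyman-Pearson Error Exponent

Consider a sequence of testing problems with finite LLRs $L_n$. Fix $\alpha\in(0,1)$, and let $P_M(n)$ be the smallest miss probability among possibly randomized tests with false-alarm probability at most $\alpha$.

**Lemma 3 (Exponent as a Limit of the LLR).** If $L_n/n$ converges in probability under $\mathcal H_0$ to a constant $d$, then $-\frac1n\log P_M(n)\to d$.

*Proof:* Let $\psi\in[0,1]$ be the probability with which a test decides $\mathcal H_0$, given the data. Its miss probability is $\mathbb E_1\psi=\mathbb E_0[\psi e^{-L_n}]$. Fix $\epsilon>0$.

The test $\psi=\mathbf 1\{L_n\ge n(d-\epsilon)\}$ meets the level $\alpha$ for large $n$, and its miss probability is at most $e^{-n(d-\epsilon)}$. Conversely, every test of level $\alpha$ has $\mathbb E_0\psi\ge1-\alpha$, so

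$$\mathbb E_0[\psi e^{-L_n}]\ge e^{-n(d+\epsilon)}\bigl(1-\alpha-\mathbb P_0[L_n>n(d+\epsilon)]\bigr).$$

The factor in parentheses tends to $1-\alpha>0$. Take logarithms, let $n\to\infty$, and then let $\epsilon\to0$. ∎

### A. Random Point Sets

Fix a density $\lambda>0$. Let $\mathcal B_n\subset\mathbb R^2$ be Borel sets of area $n/\lambda$ such that, for $X$ uniform on $\mathcal B_n$,

$$\mathbb P[C(X,r)\subset\mathcal B_n]\to1\quad\text{for every } r>0. \tag{6}$$

Squares and discs satisfy (6). So do the regular regions of [2] allowed in [1], since their relative boundary vanishes.

**Definition 2 (Binomial and Poisson Placement).** Let $X_1,X_2,\dots$ be i.i.d. uniform on $\mathcal B_n$. Binomial placement uses the first $n$ points. Poisson placement uses the first $N$ points, where $N$ is an independent Poisson variable with mean $n$.

The second is the Poisson process of intensity $\lambda$ on $\mathcal B_n$. From now on, $L_n$ denotes the LLR (3) under either placement, and $\mu_n$ denotes its mean under $\mathcal H_0$ for *binomial* placement.

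## V. Closed-Form Error Exponent

### A. Mean of the Edge Sum

Let

$$\omega:=\frac{4\pi}{3}+\frac{\sqrt3}{2}$$

be the area covered by two unit discs, each centered on the boundary of the other. Let $Z_1$ and $Z_2$ be Rayleigh variables with

$$\mathbb P[Z_1>r]=e^{-\lambda\pi r^2},\qquad \mathbb P[Z_2>r]=e^{-\lambda\omega r^2}. \tag{7}$$

These are the variables of [1]. The numbers $(2\pi\lambda)^{-1}$ and $(2\omega\lambda)^{-1}$ quoted there are their squared scale parameters.

**Lemma 4 (Mean).** For binomial placement and every bounded Borel function $h$,

$$\frac1n\,\mathbb E\sum_{\{i,j\}\in\mathcal E}h(R_{ij})\ \to\ \mathbb E\,h(Z_1)-\frac{\pi}{2\omega}\,\mathbb E\,h(Z_2).$$

*Proof:* See Appendix B. ∎

### B. Fluctuations of the Log-Likelihood Ratio

**Lemma 5 (Fourth Moment).** There is a constant $b$, depending only on $\sigma_0$, $\sigma_1$ and $M$, such that under either placement

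$$\|L_n-\mu_n\|_4\le6b\sqrt n.$$

*Proof:* See Appendix C. ∎

### C. Explicit Form of the Exponent

**Theorem 1 (Expression for $D$; [1, Theorem 4]).** Assume (2) and (6). For binomial or Poisson placement and every level $\alpha\in(0,1)$, the limit (1) exists and equals

$$D=\frac12\Bigl[\mathbb E f(g(Z_1))-\frac{\pi}{2\omega}\,\mathbb E f(g(Z_2))+\log K+\frac1K-1\Bigr], \tag{8}$$

with $f$ as in (5) and $Z_1,Z_2$ as in (7). Moreover, under $\mathcal H_0$ we have $L_n/n\to D$ in fourth mean, and

$$\sum_n\mathbb P_0\bigl[\,|L_n/n-D|>\epsilon\,\bigr]<\infty\quad\text{for every }\epsilon>0. \tag{9}$$

In particular, $L_n/n\to D$ almost surely, however the samples for different $n$ are coupled.

*Proof:* Let $d$ be the right side of (8). Under $\mathcal H_0$ the observations are independent of the locations. Hence (3) and (4) give, for binomial placement,

$$\frac{\mu_n}{n}=\frac12\Bigl(\log K+\frac1K-1\Bigr)+\frac1{2n}\,\mathbb E\sum_{\{i,j\}\in\mathcal E}f(g(R_{ij})).$$

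The function $f\circ g$ is bounded by (2), so Lemma 4 gives $\mu_n/n\to d$. By Lemma 5, $\|L_n/n-d\|_4\to0$ under either placement. Markov's inequality also gives

$$\mathbb P_0\bigl[\,|L_n-\mu_n|>\epsilon n\,\bigr]\le\frac{(6b)^4}{\epsilon^4n^2},$$

which is summable. This proves (9) with $d$ in place of $D$, and the Borel-Cantelli lemma gives almost-sure convergence. Finally, Lemma 3 shows that $D=d$. ∎

The exponent is the same if both error probabilities are conditioned on the locations. Indeed, by (9) the conditional probabilities of $\{|L_n/n-D|>\epsilon\}$ have a finite sum almost surely, for all rational $\epsilon>0$ at once. Lemma 3 therefore applies to almost every sequence of placements.

Since (2) does not require $g(\infty)=0$, the constant-correlation formula of [1] is a direct special case.

**Corollary 1 (Constant Correlation).** If $g\equiv M$ with $0\le M<1$, then for every $\lambda$,

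$$D=\frac12\Bigl[\log K+\frac1K-1+\Bigl(1-\frac{\pi}{2\omega}\Bigr)f(M)\Bigr].$$

## VI. Conclusion

We derived the error exponent of [1], together with the almost-sure limit of the normalized LLR, working only with finite samples. The geometry enters through the two properties in Lemma 1 and the two areas $\pi$ and $\omega$. As in [1], the observations are independent under the null hypothesis. Our fluctuation bound relies on this, and we have not treated a correlated null.

## Appendix

### A. Proof of Lemma 2

The locations have the same law under both hypotheses, so we may fix them and compare the conditional densities of the observations. The case $m\le1$ is immediate. Otherwise, number the nodes as in Lemma 1(b).

No node has two lower-numbered neighbors. Hence a simple path that has once stepped to a higher number must keep doing so. Every simple path from $i$ to $\{1,\dots,i-1\}$ therefore begins with a step to the lower-numbered neighbor of $i$. By Definition 1, there are two cases under $\mathcal H_1$.

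- If $i$ has no lower-numbered neighbor, then $Y_i$ is independent of $Y_1,\dots,Y_{i-1}$ and has law $\mathcal N(0,\sigma_1^2)$.
- If $i$ has the lower-numbered neighbor $j$, then the law of $Y_i$ given $Y_1,\dots,Y_{i-1}$ is its law given $Y_j$. This is $\mathcal N\bigl(\rho Y_j,\sigma_1^2(1-\rho^2)\bigr)$, where $\rho=g(R_{ij})$.

Apply the chain rule for densities. Node $i$ contributes $u(Y_i)$ to the LLR in the first case, and $u(Y_i)+v(\rho,Y_i,Y_j)$ in the second. Each edge appears exactly once, at its higher-numbered endpoint, which gives (3). ∎

### B. Proof of Lemma 4

Let $n\ge3$, and let $I_i$ indicate the event $\mathrm{nn}(\mathrm{nn}(i))=i$. The sum $\sum_ih(R_i)$ counts the edges between mutual nearest neighbors twice and all other edges once. By symmetry among the nodes,

$$\frac1n\,\mathbb E\sum_{\{i,j\}\in\mathcal E}h(R_{ij})=\mathbb E\Bigl[h(R_1)\Bigl(1-\frac{I_1}2\Bigr)\Bigr]=\int_{\mathbb R^2}h(|z|)\Bigl(p_n(z)-\frac{q_n(z)}2\Bigr)dz. \tag{10}$$

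Here $p_n$ is the probability density of $X_{\mathrm{nn}(1)}-X_1$, and $q_n\le p_n$ is the part of this density on the event $I_1=1$.

There are $n-1$ candidates for $\mathrm{nn}(1)$. A candidate at $X_1+z$ is the nearest neighbor exactly when the other $n-2$ points avoid $C(X_1,|z|)$. Thus

$$p_n(z)=\frac{(n-1)\lambda}{n}\;\mathbb E\Bigl[\mathbf 1\{X_1+z\in\mathcal B_n\}\Bigl(1-\frac\lambda n\,\mathrm{area}\bigl(\mathcal B_n\cap C(X_1,|z|)\bigr)\Bigr)^{n-2}\Bigr].$$

The same formula gives $q_n(z)$ when the disc is replaced by $C(X_1,|z|)\cup C(X_1+z,|z|)$.

Fix $z$. In both formulas the quantity inside the expectation lies in $[0,1]$. By (6), with probability tending to one we have $C(X_1,2|z|)\subset\mathcal B_n$. On that event the indicator equals one, and the two areas are exactly $\pi|z|^2$ and $\omega|z|^2$. Hence

$$p_n(z)\to p(z):=\lambda e^{-\lambda\pi|z|^2},\qquad q_n(z)\to q(z):=\lambda e^{-\lambda\omega|z|^2}.$$

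We may scale $h$ so that $|h|\le1$. The last integrand in (10), call it $F_n$, then satisfies $|F_n|\le p_n$, and $\int p_n=1=\int p$. Fatou's lemma, applied to $p_n+F_n$ and to $p_n-F_n$, shows that $\int F_n\to\int\lim F_n$. In polar coordinates, this limit is

$$\int_0^\infty h(r)\,2\pi\lambda r\Bigl(e^{-\lambda\pi r^2}-\frac12e^{-\lambda\omega r^2}\Bigr)dr=\mathbb E\,h(Z_1)-\frac\pi{2\omega}\,\mathbb E\,h(Z_2).\qquad∎$$

### C. Proof of Lemma 5

Fix $n$. Under $\mathcal H_0$, the pairs $\xi_i:=(X_i,Y_i)$, $i\ge1$, may be taken i.i.d., with $Y_i$ independent of $X_i$. Let $S_m$ be the sum (3) for the nodes $1,\dots,m$, with $S_0:=0$. Let $S_m^{(k)}$ be the same sum after node $k$ is deleted and the NNG is rebuilt. Then $L_n$ has the law of $S_n$ for binomial placement and of $S_N$ for Poisson placement, and $\mu_n=\mathbb ES_n$.

*Deleting one node.* The terms $u(Y_1)$ and $v(\rho,Y_1,Y_2)$ are quadratic polynomials in Gaussian variables, with coefficients bounded uniformly over $|\rho|\le M$. Their fourth-moment norms therefore have a common bound $c=c(\sigma_0,\sigma_1,M)$.

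When $k$ is deleted, every remaining node keeps its nearest neighbor, except for the at most five nodes whose nearest neighbor was $k$ (Lemma 1(a)). So one node term and at most six edge terms disappear, and at most five edge terms appear. The locations alone determine which terms these are. Conditioning on the locations and using the triangle inequality, we obtain

$$\|S_m-S_m^{(k)}\|_4\le b:=12c\qquad\text{for all } 1\le k\le m. \tag{11}$$

*Binomial placement.* Let $\mathcal F_k:=\sigma(\xi_1,\dots,\xi_k)$ and $W_k:=\mathbb E[S_n\mid\mathcal F_k]-\mu_n$. This is a martingale with $W_0=0$ and $W_n=S_n-\mu_n$. Since $S_n^{(k)}$ does not involve $\xi_k$, its conditional means given $\mathcal F_k$ and $\mathcal F_{k-1}$ agree. Hence

$$\Delta_k:=W_k-W_{k-1}=\mathbb E[S_n-S_n^{(k)}\mid\mathcal F_k]-\mathbb E[S_n-S_n^{(k)}\mid\mathcal F_{k-1}],$$

and $\|\Delta_k\|_4\le a:=2b$ by (11) and Jensen's inequality.

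Put $s:=\|W_{k-1}\|_4$ and expand $(W_{k-1}+\Delta_k)^4$. The term $4W_{k-1}^3\Delta_k$ has mean zero. Hölder's inequality and the bound $4sa^3\le2s^2a^2+2a^4$ give

$$\|W_k\|_4^4\le s^4+6s^2a^2+4sa^3+a^4\le(s^2+4a^2)^2.$$

Thus $\|W_k\|_4^2$ grows by at most $4a^2=16b^2$ at each step, and

$$\|S_n-\mu_n\|_4\le4b\sqrt n. \tag{12}$$

*Poisson placement.* Since $S_m^{(m)}=S_{m-1}$, (11) gives $\|S_m-S_n\|_4\le b\,|m-n|$ for every $m\ge0$. Conditioning on $N$,

$$\mathbb E(S_N-S_n)^4\le b^4\,\mathbb E(N-n)^4=b^4(3n^2+n)\le4b^4n^2.$$

Together with (12), this yields $\|S_N-\mu_n\|_4\le(4+\sqrt2)\,b\sqrt n\le6b\sqrt n$. ∎

## References

[1] A. Anandkumar, L. Tong, and A. Swami, "Detection of Gauss-Markov random fields with nearest-neighbor dependency," *IEEE Trans. Inf. Theory*, vol. 55, no. 2, 2009. arXiv:0706.1588.

[2] M. D. Penrose and J. E. Yukich, "Central limit theorems for some graphs in computational geometry," *Ann. Appl. Probab.*, vol. 11, pp. 1005–1041, 2001.

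[3] M. D. Penrose and J. E. Yukich, "Limit theory for random sequential packing and deposition," *Ann. Appl. Probab.*, vol. 12, pp. 272–301, 2002.

[4] A. R. Wade, "Explicit laws of large numbers for random nearest-neighbour-type graphs," *Adv. Appl. Probab.*, vol. 39, pp. 326–342, 2007.

[5] P.-N. Chen, "General formulas for the Neyman-Pearson type-II error exponent subject to fixed and exponential type-I error bounds," *IEEE Trans. Inf. Theory*, vol. 42, pp. 316–323, 1996.

[6] A. Anandkumar *et al.*, "Detection error exponent for spatially dependent samples in random networks," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[7] M. D. Penrose and J. E. Yukich, "Weak laws of large numbers in geometric probability," *Ann. Appl. Probab.*, vol. 13, pp. 277–303, 2003.

[8] M. D. Penrose, "Laws of large numbers in stochastic geometry with statistical applications," *Bernoulli*, vol. 13, pp. 1124–1150, 2007.

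[9] C. K. Chow and C. N. Liu, "Approximating discrete probability distributions with dependence trees," *IEEE Trans. Inf. Theory*, vol. 14, pp. 462–467, 1968.

[10] D. Eppstein, M. S. Paterson, and F. F. Yao, "On nearest-neighbor graphs," *Discrete Comput. Geom.*, vol. 17, pp. 263–282, 1997.

[11] M. F. Schilling, "Mutual and shared neighbor probabilities: finite- and infinite-dimensional results," *Adv. Appl. Probab.*, vol. 18, pp. 388–405, 1986.

[12] L. Devroye, "The expected size of some graphs in computational geometry," *Comput. Math. Appl.*, vol. 15, pp. 53–64, 1988.

[13] K. D. Trinh, "On persistent homology of random Čech complexes," arXiv:1902.08063, 2019.

[14] D. L. Burkholder, "Distribution function inequalities for martingales," *Ann. Probab.*, vol. 1, pp. 19–42, 1973.

[15] H. Rue and L. Held, *Gaussian Markov Random Fields: Theory and Applications*. Chapman & Hall/CRC, 2005.
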